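\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfb}{\mathbf{B}}
\newcommand{\ch}{\mathbf 1}

\title{A short proof of the Bownik--Speegle theorem on wavelet sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bownik and Speegle which determines when a single measurable set can tile $\R^n$ both by the powers of a matrix $A$ and by the translations of a lattice $\Gamma$. For sufficiency, one increasing iteration produces an explicit set that tiles by translations and packs by dilations, and one inequality shows that its dilates cover. Necessity follows from a volume comparison in a ball and dominated convergence.
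\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an invertible real $n\times n$ matrix and let $\Gamma\subset\R^n$ be a full rank lattice. An $(A,\Gamma)$ \emph{wavelet set} is a measurable set $W\subset\R^n$ for which each of the two families
\[
\{A^j(W): j\in\Z\}\qquad\text{and}\qquad \{W+\gamma:\gamma\in\Gamma\}
\]
partitions $\R^n$ up to null sets. The following question was raised by Wang \cite{Wan} and Speegle \cite{Spe}.

\begin{question}\label{question}
Which pairs $(A,\Gamma)$ admit a wavelet set?
\end{question}

Bownik and Speegle \cite{BS} found the complete answer. The purpose of this paper is to derive it from basic properties of Lebesgue measure alone.

\subsection{Motivation}
If $W$ is a wavelet set, then $|W|^{-1/2}\ch_W$ is the Fourier transform of an orthonormal wavelet for the transpose of $A$ and the dual lattice of $\Gamma$. Thus Question \ref{question} is the geometric part of the existence problem for wavelets. It is not the whole problem, since van Velthoven and Voigtlaender \cite{VV} recently constructed orthonormal wavelets in cases where there is no wavelet set.

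\subsection{Prior Results}
Dai, Larson, and Speegle \cite{DLS} constructed wavelet sets for every expansive matrix and every lattice. By a theorem of Larson, Schulz, Speegle, and Taylor \cite{LSST}, there are none when $|\det A|=1$. Since $A$ and $A^{-1}$ have the same wavelet sets, this leaves the case $|\det A|>1$. Speegle \cite{Spe} discovered that for non-expansive matrices the answer can depend on the lattice, and Ionascu and Wang \cite{IW} settled the case $n=2$.

The only earlier proof in all dimensions that we know of is the one in \cite{BS}, which we cite in its arXiv version. There, sufficiency is proved by two nested inductive constructions. Each of them both adds and removes pieces, and each needs its own convergence estimates. A Cantor--Schr\"oder--Bernstein argument then converts the resulting set into a wavelet set. Necessity is proved using sections and projections of ellipsoids, a lattice point bound from the geometry of numbers, and a dilation tile obtained from the real Jordan form.

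\subsection{Statement of Result}
Write $\bfb(x,r)$ for the open Euclidean ball with center $x$ and radius $r$, and put
\[
N_j=\#\left|A^{-j}(\bfb(0,1))\cap\Gamma\right|,\qquad j\ge1 .
\]

\begin{theorem}[Bownik and Speegle {\cite[Theorem 1.4]{BS}}]\label{main}
Suppose that $|\det A|>1$ and that $\Gamma\subset\R^n$ is a full rank lattice. An $(A,\Gamma)$ wavelet set exists if and only if
\begin{equation}\label{div}
\sum_{j=1}^\infty\frac1{N_j}=\infty .
\end{equation}
\end{theorem}

Our proof needs none of the tools listed above. We rank the points of each coset of $\Gamma$, and let $T(E)$ consist of the first point of each coset that lies outside a given set $E$. The map $E\mapsto A^{-1}(E\cup T(E))$ preserves inclusions, so its iterates starting from the empty set increase to a set $S$. The set $W=T(S)$ always tiles by translations and packs by dilations. The ranking is chosen so that a gap left by the dilates of $W$ forces the series \eqref{div} to converge.

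Several ideas here come from earlier work. The representation $W=A(S)\setminus S$ by a generalized scaling set $S$ is standard for expansive dilations \cite{BMM,BRS}. Benedetto and Leon \cite{BL} built dyadic wavelet sets by repeatedly translating the part of a fundamental domain that overlaps its contracted copies. Our iteration is a form of the deferred acceptance algorithm of Gale and Shapley \cite{GS}, with cosets of $\Gamma$ proposing to orbits of $A$. The description of stable matchings as fixed points of a monotone map can be found in \cite{Ada,Fle}. Finally, the proof in \cite{BS} already bounds the number of points in a coset by $N_j$ (Lemma 3.2 there), gives priority to more strongly contracted pieces (Lemma 3.4), and proves necessity by testing against distant balls (Lemma 4.5 and Proposition 4.7, following \cite{Spe}). No result from any of these papers is assumed below.

Section \ref{prelim} fixes notation and defines the function used for the ranking. Sections \ref{suff} and \ref{nec} contain the two halves of Theorem \ref{main}.

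\section{Definitions and Preliminary Results}\label{prelim}

From now on $a=|\det A|>1$. We denote Lebesgue measure by $|E|$, cardinality by $\#|E|$, and the Euclidean norm by $\|x\|$.

\begin{definition}
A measurable set $E$ \emph{packs} by dilations if the sets $A^j(E)$, $j\in\Z$, have pairwise null intersections. It \emph{covers} by dilations if their union has null complement, and it \emph{tiles} by dilations if it does both. The same terms for translations refer to the sets $E+\gamma$, $\gamma\in\Gamma$.
\end{definition}

Fix a fundamental parallelepiped $F$ of $\Gamma$ and let $v=|F|$. For every measurable $f:\R^n\to[0,\infty]$ we have
\begin{equation}\label{unfold}
\int_{\R^n}f(x)\,dx=\int_F\sum_{\gamma\in\Gamma}f(x+\gamma)\,dx .
\end{equation}
In particular, a set that tiles by translations has measure $v$.

\begin{lemma}\label{G}
The open set $G=\bigcup_{k\ge1}A^{-k}(\bfb(0,k))$ satisfies
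\[
|G|<\infty,\qquad A^{-1}(G)\subset G,\qquad \bigcup_{k\ge1}A^k(G)=\R^n .
\]
\end{lemma}

\begin{proof}
The three claims follow, in order, from $\sum_k a^{-k}k^n<\infty$, from $\bfb(0,k)\subset\bfb(0,k+1)$, and from $\bfb(0,k)\subset A^k(G)$.
\end{proof}

Define the \emph{depth} of a point $x\in\R^n$ by
\[
\ell(x)=\sum_{j=1}^\infty\ch_{A^{-j}(G)}(x)\in\{0,1,2,\ldots\}\cup\{\infty\}.
\]
This Borel function is integrable, with integral $|G|/(a-1)$. Since the sets $A^{-j}(G)$ decrease, for every $j\ge1$ we have
\begin{equation}\label{depth}
\ell(x)\ge j\iff x\in A^{-j}(G).
\end{equation}

\section{Proof of sufficiency}\label{suff}

This section is devoted to the following half of Theorem \ref{main}.

\begin{theorem}\label{thm:suff}
If \eqref{div} holds, then an $(A,\Gamma)$ wavelet set exists.
\end{theorem}

We rank deeper points first and break ties by the norm. That is, we say that $y$ \emph{precedes} $x$, and write $y\prec x$, if
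\[
\ell(y)>\ell(x),\qquad\text{or}\qquad \ell(y)=\ell(x)\ \text{ and }\ \|y\|<\|x\| .
\]
For a Borel set $E\subset\R^n$ of finite measure, define
\begin{equation}\label{T}
T(E)=\{x\in\R^n\setminus E:\ \text{every }y\in x+\Gamma\text{ with }y\prec x\text{ belongs to }E\}.
\end{equation}
This set is Borel, because $\Gamma$ is countable and $\prec$ is a Borel relation.

\begin{lemma}\label{select}
Let $E$ and $E'$ be Borel sets of finite measure.
\begin{enumerate}[(i)]
\item For a.e.\ $x$, the coset $x+\Gamma$ contains exactly one point of $T(E)$, and this point maximizes $\ell$ on $(x+\Gamma)\setminus E$. In particular, $T(E)$ tiles by translations.
\item If $E\subset E'$, then $E\cup T(E)\subset E'\cup T(E')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{unfold}, the integrable function $\ell+\ch_E$ has a finite sum over $x+\Gamma$ for a.e.\ $x$. Also, the points of $x+\Gamma$ have distinct norms unless $x$ lies on one of countably many hyperplanes. Fix $x$ with both properties. Then $(x+\Gamma)\setminus E$ is nonempty and $\ell$ takes finitely many values on it. Among the points where the largest value is taken, exactly one has least norm, since bounded subsets of $x+\Gamma$ are finite. This point precedes all other points of $(x+\Gamma)\setminus E$. Hence it is the unique point of $T(E)$ in $x+\Gamma$.

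(ii) If $x\in T(E)$, then all predecessors of $x$ in $x+\Gamma$ lie in $E$, and so in $E'$. Thus either $x\in E'$ or $x\in T(E')$.
\end{proof}

The next lemma contains the whole construction. It does not use \eqref{div}.

\begin{lemma}\label{fixed}
There is a Borel set $S$ of finite measure such that $W=T(S)$ packs by dilations and $S=\bigcup_{j\ge1}A^{-j}(W)$ up to a null set.
\end{lemma}

\begin{proof}
For a Borel set $E$ of finite measure, let
\[
\Phi(E)=A^{-1}(E\cup T(E)).
\]
By Lemma \ref{select}(ii), $\Phi$ preserves inclusions. The set $T(E)$ is disjoint from $E$ and has measure $v$ by Lemma \ref{select}(i), so
\begin{equation}\label{measure}
|\Phi(E)|=(|E|+v)/a .
\end{equation}
Put $S_0=\emptyset$ and $S_{k+1}=\Phi(S_k)$. By induction, $S_k\subset S_{k+1}$ and $|S_k|=v\sum_{j=1}^k a^{-j}$. Hence $S=\bigcup_k S_k$ has measure $v/(a-1)$. Since $S_{k+1}=\Phi(S_k)\subset\Phi(S)$ for all $k$, we have $S\subset\Phi(S)$. On the other hand, \eqref{measure} gives $|\Phi(S)|=|S|$.

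We now disregard null sets. We have shown that $S=\Phi(S)$, which says that $A(S)$ is the disjoint union of $S$ and $W=T(S)$. Therefore the sets $A^j(S)$ increase with $j\in\Z$, and their successive differences
\[
A^{j+1}(S)\setminus A^j(S)=A^j(W)
\]
are pairwise disjoint. The sets $A^{-j}(W)$, $j\ge1$, lie in $S$ and have total measure $v/(a-1)=|S|$, so their union is $S$.
\end{proof}

It remains to see that the dilates of $W$ leave no gap.

\begin{proof}[Proof of Theorem \ref{thm:suff}]
Take $S$ and $W=T(S)$ from Lemma \ref{fixed}. Then $W$ tiles by translations and packs by dilations. The uncovered set
\[
Z=\R^n\setminus\bigcup_{j\in\Z}A^j(W)
\]
satisfies $A(Z)=Z$ and $|Z\cap S|=0$. Suppose that $|Z|>0$. By Lemma \ref{G} we have $Z=\bigcup_{k\ge1} A^k(Z\cap G)$, so $|Z\cap G|>0$. Choose a Borel set $R\subset Z\cap G$ of positive measure and diameter less than $1$.

Fix $j\ge1$. We claim that
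\begin{equation}\label{count}
\#\left|A^{-j}(R)\cap(x+\Gamma)\right|\le N_j\,\#\left|W\cap A^{-j}(G)\cap(x+\Gamma)\right|\qquad\text{for a.e. }x .
\end{equation}
We may assume that $x+\Gamma$ avoids the null set $Z\cap S$, satisfies the conclusion of Lemma \ref{select}(i) for $E=S$, and contains a point $y\in A^{-j}(R)$. Every point counted on the left differs from $y$ by an element of $A^{-j}(\bfb(0,1))\cap\Gamma$, so the left side is at most $N_j$. Next, $y\in Z$, so $y\notin S$. Hence the point $w$ of $W$ in $x+\Gamma$ satisfies $\ell(w)\ge\ell(y)$. Since $y\in A^{-j}(G)$, it follows from \eqref{depth} that $w\in A^{-j}(G)$. Thus the right side is at least $N_j$, which proves \eqref{count}.

Integrating \eqref{count} over $F$ and using \eqref{unfold} gives $|A^{-j}(R)|\le N_j|W\cap A^{-j}(G)|$. After multiplication by $a^j$ this becomes
\[
|R|\le N_j\,|A^j(W)\cap G| .
\]
Because $W$ packs by dilations, we conclude that
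\[
|R|\sum_{j=1}^\infty\frac1{N_j}\le\sum_{j=1}^\infty|A^j(W)\cap G|\le|G|<\infty,
\]
contrary to \eqref{div}. Hence $|Z|=0$, and $W$ is a wavelet set.
\end{proof}

\section{Proof of necessity}\label{nec}

We finish the proof of Theorem \ref{main} by establishing the converse of Theorem \ref{thm:suff}.

\begin{theorem}\label{thm:nec}
If $\sum_{j\ge1}1/N_j<\infty$, then no $(A,\Gamma)$ wavelet set exists.
\end{theorem}

Up to the value of the constant, the estimate we need is \cite[Lemma 4.5]{BS}. It has the following direct proof.

\begin{lemma}\label{ball}
If $W$ packs by translations, then
\[
|A^j(W)\cap\bfb(x,1)|\le\frac{|\bfb(0,2)|}{N_j}\qquad\text{for all }x\in\R^n,\ j\ge1 .
\]
\end{lemma}

\begin{proof}
Translate $A^j(W)\cap\bfb(x,1)$ by each of the $N_j$ points of $A^j(\Gamma)\cap\bfb(0,1)$. All these translates lie in $\bfb(x,2)$. They have pairwise null intersections, because the sets $A^j(W+\gamma)$, $\gamma\in\Gamma$, do.
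\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Suppose that $W$ is a wavelet set. Then $|W|=v$, and
\begin{equation}\label{sum}
|\bfb(0,1)|=\sum_{j\in\Z}|A^j(W)\cap\bfb(x,1)|\qquad\text{for all }x\in\R^n .
\end{equation}
Each term tends to $0$ as $\|x\|\to\infty$, since $A^j(W)$ has finite measure. The $j$th term is at most $a^jv$ for $j\le0$, and at most $|\bfb(0,2)|/N_j$ for $j\ge1$ by Lemma \ref{ball}. These bounds are summable and independent of $x$. By dominated convergence, the right side of \eqref{sum} tends to $0$ as $\|x\|\to\infty$. This is impossible, since the left side is a positive constant.
\end{proof}

\begin{remark}
The set $W$ constructed in Lemma \ref{fixed} is determined by $A$ and $\Gamma$, with no further choices. Our argument shows that if any $(A,\Gamma)$ wavelet set exists, then this $W$ is one. Moreover, $G=-G$, so \eqref{T} gives $T(-E)=-T(E)$. It follows that every $S_k$ is symmetric about the origin, and hence so are $S$ and $W$. Thus, whenever \eqref{div} holds, there is a wavelet set whose associated wavelet is real-valued and even.
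\end{remark}

\end{document}
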